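\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\area}{\mathrm{Area}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{The lowest volume link orbifolds with one high torsion order}
\author{Claude}
\date{Autonomous unpublished manuscript}

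\begin{abstract}
Atkinson and Futer proved that the figure--$8$ knot labeled $n \geq 4$ is the smallest hyperbolic $3$--orbifold whose torsion orders are all at least $n$. We show that it remains the unique minimizer when just one torsion order is required to be at least $n$, and the others at least $4$. The number $4$ cannot be lowered. If the other torsion orders are unrestricted, the unique smallest link orbifold is a two-fold quotient of the same example. Both results follow from a sharp bound on the increase in volume when a singular geodesic is drilled out, together with new volume bounds for cusped orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

The volumes of hyperbolic $3$--manifolds are well-ordered \cite{thurston}, and so are those of hyperbolic $3$--orbifolds \cite{dm}. One may therefore ask for the smallest member of any natural family. In the orientable setting, the answer is known for closed manifolds \cite{gmm, milley}, for manifolds with one or two cusps \cite{cm, agol}, and for orbifolds \cite{gm:minimal, mm}.

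Atkinson and Futer \cite{af2} answered this question for orbifolds all of whose torsion orders are at least $n$, where $n \geq 4$. In this paper, we show that a single large torsion order already determines the minimizer.

\subsection{Link orbifolds}
Throughout, $3$--orbifolds are orientable, hyperbolic, and of finite volume. We write $V_3 = 1.01494\ldots$ and $V_8 = 3.66386\ldots$ for the volumes of the regular ideal tetrahedron and octahedron.

\begin{definition}
An orbifold $\OO = \HH^3/\Gamma$ is a \emph{link orbifold} if its singular locus $\Sigma_\OO$ is a disjoint union of circles. The torsion order of a circle is called its \emph{label}.
\end{definition}

In a link orbifold every finite subgroup of $\Gamma$ is cyclic, so no element of $\Gamma$ reverses a singular axis. All cusps are torus cusps. An orbifold whose torsion orders are all at least $4$ is automatically a link orbifold \cite[Lemma 2.2]{af2}.

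For $n \geq 4$, let $\PP_n$ be the $3$--sphere with singular locus the figure--$8$ knot, labeled $n$. The knot is preserved by a half-turn whose axis it does not meet. Let $\QQ_n$ be the quotient of $\PP_n$ by this half-turn. It is the $3$--sphere with singular locus the link $6^2_2$, labeled $2$ and $n$; see \cite[Section 2]{af1}.

\begin{theorem}\label{Thm:main}
Let $n \geq 4$, and let $\OO$ be a link orbifold with at least one label greater than or equal to $n$.
\begin{enumerate}
\item If no label is $2$ or $3$, then $\vol(\OO) \geq \vol(\PP_n)$, with equality only for $\OO = \PP_n$.
\item In all cases, $\vol(\OO) \geq \vol(\PP_n)/2$, with equality only for $\OO = \QQ_n$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{af2} is the case of (1) in which every label is at least $n$. For an orbifold with labels $4$ and $n$, it gives the bound $\vol(\PP_4) = 0.507\ldots$, whereas $\vol(\PP_n)$ tends to $2V_3 = 2.029\ldots$. The closest earlier result to (2) is the bound $0.1658$ for link orbifolds with a label at least $7$ \cite[Section 2]{af1}. By (2), the sharp constant there is $0.7058\ldots$.

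The hypothesis in (1) cannot be relaxed. The label $2$ must be excluded because of $\QQ_n$. As for the label $3$, label one component of the Whitehead link $3$ and remove the other. This orbifold is triply covered by a chain link complement of volume $5.33\ldots$ \cite[Section 6.8]{thurston}. So for large $n$, the Whitehead link labeled $3$ and $n$ has volume less than $1.78 < \vol(\PP_n)$.

We do not find the minimizer when the label $3$ is allowed but $2$ is not. Nor do we treat link orbifolds whose labels are all $2$ or $3$, so the conjecture of Atkinson and Futer on the smallest link orbifold \cite{af1, fs} is not settled here.

Theorem \ref{Thm:main} rests on two results. The first says that $\PP_n$ is extremal for drilling. A \emph{turnover} is a sphere with three cone points.

\begin{theorem}\label{Thm:drill}
Let $\OO$ be a link orbifold, and $K$ a component of $\Sigma_\OO$ labeled $n \geq 4$. Then
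\begin{equation}\label{Eq:sharp}
\frac{\vol(\OO \setminus K)}{\vol(\OO)} < \frac{2V_3}{\vol(\PP_n)},
\end{equation}
unless one of the following holds.
\begin{enumerate}[\rm (a)]
\item $\OO$ is $\PP_n$ or $\QQ_n$. In this case the two sides of \eqref{Eq:sharp} are equal.
\item $K$ meets an embedded, totally geodesic turnover that also meets a component labeled $2$, and $\vol(\OO) > \vol(\PP_n)/2$.
\end{enumerate}
\end{theorem}

The second bounds the volume of the drilled orbifold.

\begin{theorem}\label{Thm:cusped}
A non-compact link orbifold has volume at least $V_3$. If no label is $2$ or $3$, its volume is at least $2V_3$.
\end{theorem}

Both bounds are attained, by drilling the component labeled $n$ out of $\QQ_n$ and $\PP_n$. The earlier bounds were $V_3/2$ \cite[Lemma 2.2]{af1} and $0.695$ \cite[Theorem 3.8]{af2}.

\subsection{Symmetry groups}
Volume bounds for orbifolds restrict the groups that can act on a manifold. The bounds of this kind in \cite{af2} depend on the smallest order of a rotation in the group. Ours depend on the largest.

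\begin{corollary}\label{Cor:symmetry}
Let $G$ be a group of orientation-preserving isometries of an orientable hyperbolic $3$--manifold $M$ of finite volume. Let $n$ be the largest order of an element of $G$ that has a fixed point.
\begin{enumerate}
\item If $|G|$ is prime to $6$ and $n>1$, then $\vol(M) \geq |G| \, \vol(\PP_n)$.
\item If $|G|$ is prime to $6$ and $M$ has cusps, then $\vol(M) \geq 2V_3 |G|$.
\item If $M$ is closed, all point stabilizers are cyclic, and $n \geq 4$, then $\vol(M) \geq |G| \, \vol(\PP_n)/2$.
\end{enumerate}
Each bound is attained by infinitely many pairs $(M,G)$.
\end{corollary}

\subsection{Organization}
In Section \ref{Sec:drill}, we show that \eqref{Eq:sharp} holds once the tube about $K$ reaches an explicit radius. In Section \ref{Sec:tubes}, we show that a thinner tube forces $\Gamma$ to contain a triangle group or $\pi_1(\PP_n)$. Triangle groups are handled in Section \ref{Sec:turnovers}. The two halves of Theorem \ref{Thm:cusped} are proved in Sections \ref{Sec:cusps} and \ref{Sec:four}, and Section \ref{Sec:proofs} assembles the remaining proofs.

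Some results that we cite were obtained with computer assistance. Our own arguments use no census or computer search, only values of elementary functions at explicit points.

\section{Drilling}\label{Sec:drill}

This section reduces \eqref{Eq:sharp} to a question about tube radius. For $n \geq 4$, set
\[
c = 1 - \cos(2\pi/n), \qquad x_n = \frac{\sqrt{c+1.3}}{c}.
\]
We will also use the decreasing function
\[
\kappa(x) = \frac{x^2}{(x-1)\sqrt{x^2-1}} - 1, \qquad x>1.
\]

If $J$ is a union of components of $\Sigma_\OO$, then $\OO \setminus J$ is again hyperbolic; see \cite[Section 4]{af1}. The next estimate uses the metric of Agol and Dunfield \cite[Theorem 10.1]{ast}. The idea of making the error additive by integrating scalar curvature is due to Viaggi \cite{viaggi}.

\begin{proposition}\label{Prop:linear}
If $J$ has an embedded open tube $N_R(J)$ of radius $R$, then
\[
\vol(\OO \setminus J) \leq \vol(\OO) + \kappa(\cosh 2R) \, \vol(N_R(J)).
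\]
\end{proposition}

\begin{proof}
Let $Y$ be a closed $3$--manifold with simplicial volume $\|Y\|>0$. By Perelman's work \cite[Theorem 3.1]{ast}, a metric on $Y$ of scalar curvature at least $-6$ has volume at least $V_3\|Y\|$. In particular, $Y$ has no metric of non-negative scalar curvature. So any metric $g$, of scalar curvature $S$, is conformal to a metric $u^4 g$ of scalar curvature $-6$. Multiplying $-8\Delta u + Su = -6u^5$ by $u$ and integrating gives $6\int u^6 \leq \int |S| u^2$. By H\"older's inequality,
\begin{equation}\label{Eq:yamabe}
V_3 \|Y\| \leq \int u^6 \leq \int (|S|/6)^{3/2}.
\end{equation}

Passing to a finite cover, we may assume that $J$ is a geodesic link in a manifold $\OO$. A metric $dr^2 + a(r)^2 d\theta^2 + b(r)^2 dz^2$ has
\[
S = -2H' - \tfrac32 H^2 - \tfrac12 D^2, \qquad \text{where} \quad H = a'/a + b'/b, \quad D = a'/a - b'/b.
\]
On $\partial N_R(J)$ we have $H = 2k$, where $k = \coth 2R$. Replace each tube by an end $-\infty < r \leq R$ with $H = 2k$ and $D=0$ for $r \leq R-\epsilon$. On $[R-\epsilon,R]$, interpolate smoothly, keeping $H'$ and $D$ bounded independently of $\epsilon$. As $\epsilon \to 0$, the integral of $(|S|/6)^{3/2}$ over the new ends tends to
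\[
k^3 \cdot \frac{\area(\partial N_R(J))}{2k} = k^2 \coth R \cdot \vol(N_R(J)) = (1+\kappa(\cosh 2R)) \, \vol(N_R(J)).
\]
Far out in each end, including any cusps of $\OO$, bring $H$ to $0$ over an interval of length $1$, and truncate. This changes the integral arbitrarily little. Now apply \eqref{Eq:yamabe} to the double $Y$, for which $V_3\|Y\| = 2\vol(\OO \setminus J)$.
\end{proof}

Przeworski's bound on tube packings \cite{prz} implies that an embedded tube about a component $K$ occupies at most $0.91$ of the volume; compare \cite[Proposition 4.3]{af1}. Hence
\begin{equation}\label{Eq:ratio}
\vol(\OO \setminus K) / \vol(\OO) \leq F(\cosh 2R), \qquad \text{where} \quad F = 1 + 0.91\kappa.
\end{equation}

The volume of $\PP_n$ is given in \cite{mr} by
\[
\vol(\PP_n) = 2V_3 - \int_0^{2\pi/n} \arccosh(1 + \cos \alpha - \cos 2\alpha) \, d\alpha .
\]
It is strictly increasing in $n$. Substitute $s = 1 - \cos \alpha$ and use $\arccosh(1+y) \geq \sqrt{2y/(1+y/6)}$. The integral is then at least $\int_0^c \sqrt{3-2s}\, ds$, so
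\begin{equation}\label{Eq:deficit}
\vol(\PP_n) \leq 2V_3 - \sqrt3 \, c \, (1 - c/5) \qquad \text{for } n \geq 5.
\end{equation}

\begin{lemma}\label{Lem:enough}
If $K$ has an embedded tube of radius $R$ with $\cosh 2R \geq x_n$, then \eqref{Eq:sharp} holds.
\end{lemma}

\begin{proof}
By \eqref{Eq:ratio}, it suffices to show $F(x_n) < 2V_3/\vol(\PP_n)$. For $n \leq 11$, the volumes in \cite[Table 1]{af2} give
\[
\begin{array}{c|cccccccc}
n & 4&5&6&7&8&9&10&11 \\ \hline
F(x_n) \leq & 3.65 & 2.136 & 1.654 & 1.432 & 1.309 & 1.233 & 1.183 & 1.147 \\
2V_3/\vol(\PP_n) \geq & 3.99 & 2.165 & 1.662 & 1.437 & 1.314 & 1.238 & 1.188 & 1.152
\end{array}
\]
For $n \geq 12$ we have $c < 0.134$, and \eqref{Eq:deficit} gives $\vol(\PP_n) \leq 2V_3(1-0.83c)$. The inequality $(1-s)\sqrt{1-s^2} \geq 1 - s - s^2/2$, with $s = 1/x_n$, gives $\kappa(x_n) \leq 1/(x_n - 3/2)$. It is therefore enough that $\sqrt{c+1.3} > 1.097 + 0.59c$. This holds at $c=0$ and $c = 0.134$, and in between by concavity.
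\end{proof}

\section{Thin tubes}\label{Sec:tubes}

We now classify the situations in which Lemma \ref{Lem:enough} does not apply. We use polynomial trace identities, a method developed by Gehring and Martin \cite{gm:collars}.

\begin{proposition}\label{Prop:gap}
Let $\OO = \HH^3/\Gamma$ be a link orbifold, and let $J$ be a non-empty union of components labeled $n \geq 4$. Let $2R$ be the least distance between distinct lifts of $J$, and let $f,g$ be rotations by $2\pi/n$ about two lifts at this distance. If $\cosh 2R < x_n$, then one of the following holds.
\begin{enumerate}[\rm (i)]
\item $n \geq 7$ and $c \cosh 2R = 1-c$. The axes of $f,g$ are perpendicular to a plane $\Pi$, at adjacent vertices of a tiling by equilateral triangles with angles $2\pi/n$.
\item $n=5$ and $c\cosh 2R = 2-c$. The axes are as in {\rm (i)}, with regular quadrilaterals in place of triangles.
\item $2c \cosh 2R = 1 + \sqrt{1+2c}$, and $\HH^3/\langle f,g \rangle$ is isometric to $\PP_n$.
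\end{enumerate}
\end{proposition}

Represent rotations by $2\pi/n$ by matrices of trace $2\cos(\pi/n)$. If $f',g'$ are two such rotations, and $\delta$ is the complex distance between their oriented axes, then
\[
p(f',g') := \tr(f' g'^{-1}) - 2 = -\det(f'-g') = c(\cosh \delta - 1).
\]
Put $A = c\cosh 2R$ and $B = c \sinh 2R$. If the axes are distinct lifts of $J$, then $p = p(f',g')$ satisfies $|p| + |p+2c| = 2c \cosh (\re \delta) \geq 2A$. This says that $p$ is not inside a certain ellipse, whose focal equation gives
\begin{equation}\label{Eq:N}
N(p) := \frac{A|p| + c \re p}{B^2} \geq 1. \qquad \text{In particular, } |p| \geq A-c.
\end{equation}
If the axes coincide, then either $f'=g'$ and $p=0$, or $f' = g'^{-1}$.

Let $x = p(f,g)$ and $y = p(f,g^{-1})$. These are non-zero, and $x+y=-2c$.

\begin{lemma}\label{Lem:words}
Each of the numbers
\begin{gather*}
p_1 = -xy, \qquad p_2 = x(1+y)^2, \qquad p_3 = y(1-x-xy)^2, \\
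p_4 = -xy(2+y)^2, \qquad p_5 = (xy-2c)(1-xy)^2
\end{gather*}
either vanishes or satisfies \eqref{Eq:N}. Furthermore, $p_5 \neq 0$.
\end{lemma}

\begin{proof}
Standard trace identities give $p_1 = p(f, gfg^{-1})$ and $p_4 = p(f, (fg)^2 f (fg)^{-2})$. No conjugate of $f$ equals $f^{-1}$, since no element reverses its axis. This proves the claim for $p_1$ and $p_4$.

Following Riley \cite{riley}, put $m = e^{i\pi/n}$ and conjugate so that
\[
f = \begin{pmatrix} m & 1 \\ 0 & m^{-1} \end{pmatrix}, \qquad g = \begin{pmatrix} m & 0 \\ -x & m^{-1} \end{pmatrix}.
\]
For $W = fg$ and $W = fg^{-1}f^{-1}g$, multiplying out gives $Wf - gW = \phi \cdot (f-g)$, where $\phi = 1+y$ and $\phi = 1-y-xy$ respectively. Thus $p(WfW^{-1},g) = x\phi^2$.

We must exclude $Wf = g^{-1}W$. The diagonal entries of this equation say that $W_{11}=0$ and $2xW_{12} + (m-m^{-1})W_{22}=0$. For the first word, this gives $(m^2+1)(2m^2-1)=0$. For the second, it gives $m^2 = (1+x)^2/x$ and $(x^2+3x+1)(2x^2+2x+1)=0$, hence $m^2=-1$ or $|m^2| = 1/\sqrt2$. All of these are false.

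The computation applies to any two rotations about distinct lifts of $J$. The first word and the pair $(f,g)$ give $p_2$. The second word and the pair $(f,g^{-1})$ give $p_3$. The first word and the pair $(f, gf^{-1}g^{-1})$ give $p_5$. If $p_5$ vanished, $f$ would be conjugate to $f^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:gap}]
The hypothesis says that $A^2 < c+1.3$. After inverting $g$ if necessary, there is a $t \in [0,1]$ such that
\[
x + c = -(y+c) = At \pm iB\sqrt{1-t^2}, \qquad |x| = A-ct, \qquad |y| = A+ct.
\]
If $y=-1$, then $t=1$ and $A = 1-c$. Since $A>c$, we have $n \geq 7$. The axes are coplanar, and $2R$ is the side length of the equilateral triangle with angles $2\pi/n$. This is (i). Similarly, if $y=-2$ then $A = 2-c$, the inequalities $c^2 < A^2 < c+1.3$ force $n=5$, and we have (ii).

If $1-x-xy = x^2 + (2c-1)x+1$ vanishes, then $|x|=1$ and $|y| = \sqrt{1+2c}$. By the last proof, this vanishing is the condition for $f$ and $g^{-1}$ to satisfy the two-bridge relation of the figure--$8$ knot. One root of the quadratic must therefore give the holonomy of $\PP_n$. The other is its complex conjugate, and gives the mirror image. This is (iii).

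Otherwise, \eqref{Eq:N} holds for all of $p_1, \dots, p_5$, and we will reach a contradiction. Set
\[
X = At, \qquad \rho = 2X-1, \qquad v = A^2 + c^2t^2 - 1 - c, \qquad r = X\rho - v = \re(1-x-xy).
\]
Expanding $(A+c)(N(p_1)-1)$, $N(p_2)-1$ and $N(p_3)$ gives, respectively,
\begin{gather}
A^2 - A - c + c(2A+c)t^2 \geq 0, \label{Eq:I} \\
\psi := v - \rho(1+c-2ct^2) = A^2 - 2A(1+c)t - c(2-c)t^2 + 4Act^3 \geq 0, \label{Eq:II} \\
r^2 + (1-t^2)\big( \rho^2 (A^2+2cX+c^2) + 2cr\rho \big) \geq 1. \label{Eq:III}
\end{gather}

\smallskip
\emph{Case 1: $X \geq 2/3$.} For fixed $A$, the function $\psi(t)$ is convex on $t \geq t_0 = 2/(3A)$. The value
\[
\psi(t_0) = A^2 - \tfrac43 (1+c) + \frac{4c(c+2/3)}{9A^2}
\]
is convex in $A^2$, and is negative at $A^2 = 4/9$ and at $A^2 = c+1.3$. So $\psi(t_0)<0$, and \eqref{Eq:II} forces $\psi(1) = (A+c)(A+c-2) \geq 0$. Hence $A \geq 2-c$, and $n$ is $4$ or $5$.

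If $n=5$, then $1.309 \leq A \leq 1.412$ and $\psi(0.9)<0$, so $t>0.9$. This gives
\[
|p_4| = (A^2-c^2t^2)\big( (X-2+c)^2 + B^2(1-t^2) \big) < 1.61 \cdot 0.31 < A-c,
\]
contradicting \eqref{Eq:N}.

If $n=4$, then $c=1$ and $1<A<1.52$. Since $\psi(0.8)<0$, we have $t>0.8$. For fixed $t \in (0.8,1)$, the function $\psi$ is convex in $A$, and negative at $A=1$ and $A=1/t$. Hence $X>1$. With $\xi = X-1 \in [0,0.52]$ and $s = 1-t^2 \in [0,0.36]$, we compute
\begin{align*}
N(p_4) &= \xi^2 \, \frac{A^2+(2A+1)t^2}{A+1} + s \Big( (A+1)\big((A-1)^2+(2A-1)s\big) - 4\xi(1+\xi) \Big) \\
&\leq 2.52\,\xi^2 + s \big( 2.52(0.271+2.04s) - 4\xi(1+\xi) \big).
\end{align*}
The last expression is convex in each variable, and less than $0.92$ at the four corners of the rectangle. This contradicts \eqref{Eq:N}.

\smallskip
For the remaining cases, we first show that $v \geq 0$. If $\rho \geq 0$, this follows from \eqref{Eq:II}. If $\rho<0$, write \eqref{Eq:I} in the two forms
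\[
|x|(|x|-1) + c\rho(1+t) \geq 0, \qquad v \geq |x| - 1 - ct\rho.
\]
The first gives $|x| \geq 1$, and then the second gives $v \geq 0$. Consequently $A \geq 1$. For fixed $X \leq 1$, the quantity $v$ increases with $A \geq 1$, so
\begin{equation}\label{Eq:v}
0 \leq v \leq 0.3 + kX^2, \qquad \text{where} \quad k = c^2/(c+1.3).
\end{equation}

\smallskip
\emph{Case 2: $1/2 \leq X < 2/3$.} Here $0 \leq \rho \leq 1/3$ and $-1/2 \leq r \leq 2/9$. The left side of \eqref{Eq:III} is at most $1/4 + 4.64/9 + 4/27 < 1$.

\smallskip
\emph{Case 3: $X_0 \leq X < 1/2$}, with $X_0$ as in the table below. By \eqref{Eq:v}, we have $|r| \leq 0.3 + 1/(8-4k)$. The left side of \eqref{Eq:III} is at most $r^2 + \rho^2(c+1.3+2cX+c^2) + 2c|r\rho|$. Once $|r|$ is replaced by its upper bound, this decreases with $X$ and increases with $c$. Evaluating at $X_0$ gives a contradiction:
\[
\begin{array}{c|ccc}
 & X_0 & |r| \leq & \text{left side of \eqref{Eq:III}} \leq \\ \hline
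n=4 & 1/3 & 0.460 & 0.96 \\
n=5 & 3/10 & 0.443 & 0.91 \\
n \geq 6 & 1/4 & 0.435 & 0.99
\end{array}
\]

\smallskip
\emph{Case 4: $X<X_0$.} The left side of \eqref{Eq:I} equals $A^2-A-c+(2c/A+c^2/A^2)X^2$, which increases with $X$ and with $A$ in our range. For $n=4,5$, it is negative at $X=X_0$ and $A^2 = c+1.3$. So $n \geq 6$, which means $c \leq 1/2$ and $X<1/4$.

Now $1 \leq |xy| \leq A^2$ and $|xy| - \re(xy) = 2B^2t^2 \leq 1/8$. Thus $|xy-a|^2 \leq (A^2-a)^2 + a/4$ for $0 \leq a \leq 1$, and
\[
|p_5| \leq \big( (A^2-2c)^2 + c/2 \big)^{1/2} \big( (A^2-1)^2 + 1/4 \big).
\]
The right side is convex in $A \geq 1$, being a product of increasing convex functions. At $A=1$ it is at most $1/4 < A-c$. At $A = \sqrt{c+1.3}$ it increases with $c \in [0,1/2]$, so it is at most $0.89^{3/2} < 0.84$, while $A-c > 0.841$. Therefore $|p_5| < A-c$, contradicting \eqref{Eq:N}.
\end{proof}

\section{Turnovers}\label{Sec:turnovers}

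In cases (i) and (ii) of Proposition \ref{Prop:gap}, we estimate volume directly, using collars about $\Pi$. Martin \cite{martin} showed that the plane of a $(2,3,n)$ triangle subgroup always has an embedded collar. In a link orbifold, the collar on a single side turns out to be much wider.

\begin{proposition}\label{Prop:turnover}
Suppose that {\rm (i)} or {\rm (ii)} holds for a single component $J=K$. Then $\Pi$ covers an embedded turnover that meets $K$ and a component labeled $2$, and $\vol(\OO) > \vol(\PP_n)/2$. If $n \geq 20$, then $\vol(\OO) > 1.02$.
\end{proposition}

\begin{proof}
\emph{Step 1: the turnover.} Every vertex of the tiling lies on a lift of $K$ perpendicular to $\Pi$. The circumradius $D$ of a tile satisfies $\sinh D \leq \sqrt2 \sinh R$. A point within $R$ of $\Pi$ is therefore at a distance $d$ from one of these lifts, where $\sinh d \leq \cosh R \sinh D < \sinh 2R$. So no other lift of $K$ comes within $R$ of $\Pi$.

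Suppose that a translate $\Pi'$ crosses $\Pi$. The line $\Pi \cap \Pi'$ meets an edge of the tiling of $\Pi'$, so some vertex of $\Pi'$ is within $R$ of $\Pi$. The lift of $K$ through that vertex is then perpendicular to both planes, which is absurd.

The stabilizer $\Delta$ of $\Pi$ preserves the vertices, and hence the tiling. Its side-preserving subgroup is thus a triangle group, of type $(2,3,n)$ in case (i), and $(2,5,5)$ or $(2,4,5)$ in case (ii). An element exchanging the sides would induce an involution of this turnover. The involution would fix a cone point, producing a non-cyclic finite subgroup of $\Gamma$. So $T = \Pi/\Delta$ is an embedded, two-sided turnover. It meets $\Sigma_\OO$ perpendicularly, exactly at its cone points, and the labels there are the cone orders.

Cut $\OO$ along $T$, creating boundary components $T_-$ and $T_+$. The pieces are covered by convex regions of $\HH^3$ bounded by translates of $\Pi$. Let $\Pi_0,\Pi_1$ be boundary planes of one region, at distance $l$. Suppose that $\gamma \in \Gamma$ stabilizes $\Pi_0$, and moves the foot on $\Pi_0$ of their common perpendicular a distance $a>0$. The right-angled pentagon formula gives
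\begin{equation}\label{Eq:pentagon}
\cosh \big( d(\Pi_1,\gamma\Pi_1)/2 \big) = \sinh l \, \sinh(a/2).
\end{equation}
If $d(\Pi_1,\gamma\Pi_1) \geq l$, it follows that
\begin{equation}\label{Eq:return}
2\sinh(l/2) \sinh(a/2) \geq 1.
\end{equation}
A one-sided collar of width $h$ has volume $\area(T) G(h)$, where $G(h) = (h + \sinh h \cosh h)/2$.

\smallskip
\emph{Step 2: case {\rm (ii)}.} Here $\sinh^2 R = 1/\sqrt5$ and $\sinh^2 D = 2/\sqrt5$. The center of a tile can be moved to an adjacent center, at distance less than $2R$. Any other point is moved by a rotation about the center of its tile. So we may take $a \leq 2R$ for type $(2,4,5)$, and $a \leq 2D$ for type $(2,5,5)$.

Apply \eqref{Eq:return} to a closest pair of boundary planes. We get $\sinh^2(l/2) \geq \sqrt5/4$ when $\area(T) = \pi/10$, and $\sinh^2(l/2) \geq \sqrt5/8$ when $\area(T) = \pi/5$. In both cases,
\[
\vol(\OO) \geq 2\,\area(T) \, G(l/2) > 0.5 > \vol(\PP_5)/2 .
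\]

\smallskip
\emph{Step 3: returns from $T_-$ to itself in case {\rm (i)}.} The three labels on $T$ are distinct, so every singular arc of the cut orbifold joins $T_-$ to $T_+$. Therefore the common perpendicular of two boundary planes covering $T_-$ has non-singular feet.

Consider a triangle of the $(2,3,n)$ reflection tiling. It contains a point $q$ that is moved the same distance $a_n$ by the generating rotations about its three corners. The orbit of $q$ is the vertex set of the snub tiling, in which four equilateral triangles and one regular $n$--gon meet at each vertex. If the equilateral triangles have angles $2\varphi$, then
\[
\cosh (a_n/2) = \frac{1}{2\sin\varphi} = \frac{\cos(\pi/n)}{\sin 4\varphi}.
\]
Every point of our triangle is at least as close as $q$ to one of the corners, since it lies in their convex hull. So every non-singular point is moved a distance $a$ with $0<a \leq a_n$.

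Let $2h_0$ be the least distance between two boundary planes covering $T_-$, and put $\zeta = 2\cos\varphi$. By \eqref{Eq:return},
\[
\sinh^2 h_0 \geq S_n := \frac{1}{4\sinh^2(a_n/2)} = \frac{4-\zeta^2}{4(\zeta^2-3)}, \qquad \text{where} \quad \zeta^3 - 2\zeta = 2\cos\frac{\pi}{n}.
\]
The numbers $S_n$ decrease to $1.667\ldots$. The same bound holds for $T_+$. Fix any $h>0$ such that $S = \sinh^2 h \leq S_n$.

\smallskip
\emph{Step 4: the distance from $T_-$ to $T_+$.} Apply \eqref{Eq:pentagon} with $\Pi_0$ covering $T_+$ and $\Pi_1$ covering $T_-$. It gives $\sinh l \, \sinh(a/2) \geq \cosh h$. If the foot is a vertex of the triangular tiling, take $a=2R$. If it has order $2$ or $3$, take $a$ at most twice the inradius of a tile. If it is non-singular, take $a \leq a_n$. In all cases $a \leq 2R$, so $l \geq l_0$, where
\[
\sinh^2 l_0 = \frac{\cosh^2 h}{\sinh^2 R} = \frac{2c\,(S+1)}{1-2c}.
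\]
Unless the foot is a vertex, we also have $\sinh(a/2)<1$, and hence $l>h$.

If $l_0 \geq h$, the collar of width $h$ about $T_-$ is embedded, and has volume $(\pi/3 - 2\pi/n)G(h)$. If $l_0<h$, we must discard the parts of the collar that lie beyond $T_+$. There is at most one such part over each vertex, and it is cut off by a plane perpendicular to the lift of $K$ at height at least $l_0$. In the quotient, the discarded volume is at most
\[
\frac{2\pi}{n} \int_{l_0}^h \cosh^2 u \left( \frac{\tanh u}{\tanh l_0} - 1 \right) du = \frac{\pi}{n} \big( S \coth l_0 + l_0 - 2G(h) \big).
\]
Thus, when $l_0<h$,
\begin{equation}\label{Eq:collar}
\vol(\OO) \geq \frac{\pi}{3} G(h) - \frac{\pi}{n} \big( S \coth l_0 + l_0 \big).
\end{equation}
For fixed $S$, the right side increases with $n$. Indeed, $l_0$ decreases, and so does
\[
\frac{\pi}{n} \coth l_0 = \frac{\pi/n}{\sin(\pi/n)} \cdot \frac{\sqrt{1+2cS}}{2\cosh h}.
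\]

We now choose $S$ as follows.
\[
\begin{array}{c|cccccccc}
n & 7&8&9&10&11\text{--}12&13\text{--}15&16\text{--}19& \geq 20 \\ \hline
S & 7 & 4.1 & 3.2 & 2.75 & 2.3 & 2.03 & 1.88 & 1.66 \\
\vol(\OO) > & 0.78 & 0.78 & 0.87 & 0.93 & 0.93 & 0.98 & 1.04 & 1.02 \\
\vol(\PP_n)/2 < & 0.706 & 0.772 & 0.820 & 0.855 & 0.903 & 0.942 & 1.015 & 1.015
\end{array}
\]
For $n \leq 9$ we have $l_0>h$, and we use the whole collar. For $n=7$ we have $l_0-h>0.6$, and we add a disjoint collar of width $0.6$ about $T_+$. In the other columns we evaluate \eqref{Eq:collar} at the smallest $n$. The last row comes from \cite[Table 1]{af2} and \eqref{Eq:deficit}.
\end{proof}

\section{Cusped link orbifolds}\label{Sec:cusps}

In this section, we prove the first half of Theorem \ref{Thm:cusped}. We work with horoball diagrams, in the manner of Adams \cite{adams} and Cao--Meyerhoff \cite{cm}.

Choose a cusp of $\OO$, and lift its maximal neighborhood to a horoball packing that includes the ball $B_\infty$ above height $1$. The stabilizer of $B_\infty$ is a lattice $\Lambda \subset \CC$ of translations $T_\lambda$. Let $a$ be the area of $\CC/\Lambda$. For balls of the packing, put $e(B,B') = \exp(d(B,B')/2) \geq 1$ and $e(B) = e(B,B_\infty)$. Then $e(\gamma B_\infty)$ is the modulus of the lower left entry of $\gamma$. If $B,B'$ are centered at $p,p' \in \CC$, then
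\begin{equation}\label{Eq:centers}
e(B,B') = e(B) \, e(B') \, |p-p'|.
\end{equation}
A ball is \emph{full-sized} if $e(B)=1$.

We will enlarge the cusp, as in \cite{gmm}. Suppose that, apart from $j$ orbits of full-sized balls under $\Lambda$, every ball has $e(B)^2 \geq E \geq 1$. Consider the region above height $E^{-1/2}$ and outside the unit hemispheres about the centers of those full-sized balls. It lies outside all isometric spheres, so its quotient $U$ by $\Lambda$ embeds in $\OO$. Subtracting the caps of the hemispheres gives
\begin{equation}\label{Eq:enlarge}
\vol(U) \geq \frac{aE}{2} - \frac{j\pi}{2} (E - 1 - \log E).
\end{equation}

\begin{proposition}\label{Prop:v3}
A non-compact link orbifold $\OO$ has volume at least $V_3$.
\end{proposition}

\begin{proof}
Horoball packings have density at most $\sqrt3/(2V_3)$ \cite{boroczky}, so $\vol(\OO) \geq aV_3/\sqrt3$. We may therefore assume that $a<\sqrt3$. Each orbit of full-sized balls takes up area at least $\sqrt3/2$, so there is only one. Some element then exchanges $B_\infty$ with a full-sized ball, and we normalize it to be $\sigma(z) = -1/z$. Every lower left entry of modulus $1$ belongs to an element of $\Lambda\sigma\Lambda$, and so equals $\pm1$.

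Let $\lambda \in \Lambda$ be a shortest non-zero vector, and put $w = |\lambda|$ and $Z = w^2$. Since $a \geq \sqrt3 Z/2$, we have $1 \leq Z<2$. Multiplying out words $\sigma T_{\lambda_1} \sigma \cdots T_{\lambda_k} \sigma$, for the sequences $(\lambda)$, $(\lambda,\mu)$, $(\lambda,\lambda,-\lambda,-\lambda)$ and $(\lambda,-\lambda,-\lambda,\lambda)$, gives the lower left entries
\begin{equation}\label{Eq:entries}
\lambda, \qquad \lambda\mu - 1 \quad (\mu \in \Lambda), \qquad \lambda^4 - \lambda^2+1, \qquad \lambda^4+\lambda^2+1.
\end{equation}

Suppose first that $w=1$, so $\lambda = \pm1$. Then $f=T_1$ and $g = \sigma T_1 \sigma^{-1}$ are parabolics with $\tr(fg)=1$. Fill the cusp along $n$ times the slope of $f$. For large $n$, hyperbolic Dehn surgery \cite{dm} yields link orbifolds $\OO_n$ whose holonomies and volumes converge to those of $\OO$. The elements $f,g$ become rotations by $2\pi/n$ about lifts of the core. Since $fg$ has finite order, its trace remains $1$. The tube radius of the core therefore satisfies $c\cosh 2R \leq 1-c$, and only case (i) of Proposition \ref{Prop:gap} is possible. By Proposition \ref{Prop:turnover}, $\vol(\OO) = \lim \vol(\OO_n) \geq 1.02$.

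From now on, let $w>1$. Divide $\Lambda$ into rows parallel to $\lambda$, lying on lines $a/w$ apart. A point at distance at least $1$ from all points of a row is at distance at least $\sqrt{1-Z/4}$ from its line. Since $a < \sqrt3 \leq \sqrt{Z(4-Z)}$, every point of $\CC$ is at distance less than $1$ from a point in one of the two rows beside it.

Let $B$ have the least value $e(B)>1$. By \eqref{Eq:centers}, some full-sized $B'$ has $e(B,B')<e(B)$, and is therefore tangent to $B$. We may assume that $B'$ is centered at $0$. Then $\sigma B$ is full-sized, centered at some $\mu \in \Lambda$, and $e(B) = |\mu| \geq w$.

So every lower left entry other than $0,\pm1$ has modulus at least $w$, and \eqref{Eq:enlarge} applies with $j=1$ and any $E \leq Z$. If $Z \geq 7/4$, taking $E=7/4$ gives $\vol(\OO)>1.02$. Assume that $Z<7/4$, and put $S = Z+1/Z$. By \eqref{Eq:entries}, the point $p = 1/\lambda$ satisfies
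\begin{equation}\label{Eq:far}
|p-\mu| \geq 1 \qquad \text{for all } \mu \in \Lambda \text{ other than } 0 \text{ and } 2/\lambda .
\end{equation}

Suppose $2/\lambda \notin \Lambda$. Then one of the two rows beside $p$ contains $0$. The distance from $p$ to its line is at least the height of the triangle with base $w$ and sides $1$ and $1/w$. Heron's formula gives
\[
2a \geq \sqrt{Z(4-Z)} + \sqrt{(3-S)(1+S)}.
\]
The right side is concave in $Z$, equals $2\sqrt3$ at $Z=1$, and exceeds $3.48$ at $Z=7/4$. This contradicts $a<\sqrt3$.

Hence $\mu = 2/\lambda \in \Lambda$. It is not parallel to $\lambda$, because $1<|\mu/\lambda|<2$. The index of $\langle \lambda,\mu \rangle$ in $\Lambda$ is at most $2/a<3$. It is not $2$, since then $p=\mu/2$ would lie on the line of a row between $0$ and $\mu$, violating \eqref{Eq:far}. Thus $a = 2\sqrt{1-u^2}$, where $u = |\cos \arg \lambda^2|$. In particular, $u>1/2$.

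The inequalities $|p \pm \lambda| \geq 1$ and $|\mu \pm \lambda| \geq w$ say that $u \leq (S-1)/2$ and $u \leq 1/Z$. Together they give $u \leq (\sqrt5-1)/2$, so $a>1.572$. For one choice of sign,
\[
|\lambda^4 \pm \lambda^2+1|^2 = Z^2(S^2-3-2Su+4u^2) \leq Z^2(S^2-S-2) = (Z-1)^2(Z^2+Z+1),
\]
where we used $1/2 \leq u \leq (S-1)/2$. The left side is non-zero because $w>1$, so it is at least $1$ by \eqref{Eq:entries}. This forces $Z>1.46$. Now \eqref{Eq:enlarge} with $E = 1.46$ gives $\vol(\OO)>1.019>V_3$.
\end{proof}

\section{Cusped orbifolds with labels at least four}\label{Sec:four}

Cao and Meyerhoff \cite{cm} proved that an orientable cusped manifold has volume at least $2V_3$. The following statement therefore completes the proof of Theorem \ref{Thm:cusped}.

\begin{proposition}\label{Prop:four}
Let $\OO$ be a non-compact link orbifold with $\Sigma_\OO \neq \emptyset$ and all labels at least $4$. Then $\vol(\OO)>2V_3$.
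\end{proposition}

Changing all labels to $4$ preserves hyperbolicity and does not increase volume \cite[Lemma 2.4]{af2}. So throughout this section, we assume that all labels equal $4$, and suppose for a contradiction that $\vol(\OO) \leq 2V_3$. We will show that the singular locus has a large tube, that the enlarged cusp is large, and that the two overlap very little.

Let $\ell$ be the length of $\Sigma_\OO$, and fix $R = 0.48121\ldots$ so that $\sinh R = 1/2$.

\begin{lemma}\label{Lem:long}
The tube $N_R(\Sigma_\OO)$ is embedded, its volume is $\pi\ell/16$, and $\ell>2.75$.
\end{lemma}

\begin{proof}
We have $\cosh 2R = 3/2<x_4$. Case (iii) of Proposition \ref{Prop:gap} would make $\OO$ compact, so the tube is embedded. Its volume is $(\pi\ell/4)\sinh^2 R$. The manifold $\OO \setminus \Sigma_\OO$ has at least two cusps, hence volume at least $V_8$ by Agol's theorem \cite{agol}. Proposition \ref{Prop:linear} gives $V_8 - 2V_3 \leq \kappa(3/2) \, \pi\ell/16$, and $\kappa(3/2)<3.025$.
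\end{proof}

We keep the notation of Section \ref{Sec:cusps}. If $f \in \Gamma$ has order $4$, and its axis is at signed distance $h$ from a ball $B$, then
\begin{equation}\label{Eq:axis}
e(B,fB) = \exp(h)/\sqrt2, \qquad e(B,f^2B) = \exp(h).
\end{equation}
Every involution in $\Gamma$ has the form $f^2$. So no element exchanges two balls with $e(B,B')<\sqrt2$.

Fix a $\Gamma$--orbit $\mathcal{C}_1$ of unordered pairs of tangent balls. Among the other orbits of pairs, let $\mathcal{C}_2$ have the least value of $e(B,B')^2$, and call this value $E_2 \geq 1$. A ball $B$ has \emph{type $i$} if $\{B,B_\infty\} \in \mathcal{C}_i$. There are two $\Lambda$--orbits of balls of type $1$, and also two of type $2$ if $E_2<2$. After a change of coordinates, the elements carrying $B_\infty$ to a ball of type $1$ form the double cosets $\Lambda g^{\pm1} \Lambda$, where $g(z) = p - 1/z$. These balls are centered at $\Lambda \cup (p+\Lambda)$.

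Call a singular axis \emph{special} if its rotation $f$ of order $4$ carries $B_\infty$ to a ball of type $1$. Let $k$ be the number of $\Lambda$--orbits of special axes.

\begin{lemma}\label{Lem:U}
We have $k \leq 2$. Set $E_0 = 4/3$ if $k \leq 1$, and $E_0 = 6/5$ if $k=2$. Then the region $U$ defined by $E = \min(E_0,E_2)$ has volume at least $1.703$.
\end{lemma}

\begin{proof}
As for manifolds \cite{cm}, no three balls are pairwise in $\mathcal{C}_1$. To see this, assign to $\gamma B_\infty$ the first column of $\gamma$, up to sign. The columns of a pair in $\mathcal{C}_1$ have determinant $\pm1$, so three such balls have columns $v_1$, $v_2$, $v_1 \pm v_2$. The elements carrying one pair to another preserve $\ZZ v_1 + \ZZ v_2$. They thus lie in a copy of $\mathrm{PSL}_2(\ZZ)$, and identify the sides of a Farey triangle. Either one of them rotates this triangle, or they generate a subgroup that is transitive on Farey edges and so has index at most $2$. In both cases $\Gamma$ has an element of order $3$, which is false.

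By \eqref{Eq:centers}, centers of type $1$ are therefore at least $\sqrt{E_2}$ apart, and $a \geq \sqrt3 E_2$. Centers of type $2$ are at least $1/\sqrt{E_2}$ from those of type $1$, and at least $1/E_2$ from each other. If $E_2<2$, we can pack $\CC/\Lambda$ with two disks of radius $\sqrt{E_2}/2$ and two of radius $1/\sqrt{E_2} - \sqrt{E_2}/2$. Their total area is $\pi(E_2+2/E_2-2)$, and the ratio of the radii is $2/E_2-1$.

Florian \cite{florian} proved that a packing of the plane by disks with radii in $[q,1]$ has density at most
\[
\frac{\pi q^2 + 2(1-q^2)\arcsin\big(q/(1+q)\big)}{2q\sqrt{1+2q}} .
\]
This is less than $0.916$ for $q=1/2$, and less than $0.938$ for $q=1/4$. If $E=E_2$, then $E_2 \leq 4/3$, and the first bound combines with \eqref{Eq:enlarge} to give
\[
\vol(U) \geq \frac{\pi}{2} \cdot \frac{1+(E-1)^2}{0.916} - \frac{\pi}{2}(E-1)^2 > 1.714.
\]
Whatever the value of $E_2$, we have $a>2.77$: use the second bound if $E_2 \leq 1.6$, and $a \geq \sqrt3 E_2$ otherwise. If $E=4/3$, this gives $\vol(U)>1.703$.

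For a special axis, $f$ or $f^{-1}$ is conjugate under $\Lambda$ to some $T_\lambda g$, whose trace $p+\lambda$ must be $\pm\sqrt2$. Hence $k \leq 2$. If $k=2$, the centers of type $1$ form a lattice of covolume $a/2$, in which $\sqrt2$ is primitive. Up to reflection, it has a basis $\sqrt2$, $s+iy$ with $0 \leq s \leq 1/\sqrt2$ and $y>0$.

Put $b = |s+iy| \geq \sqrt{E_2}$ and $b' = |s+iy-\sqrt2|$. The circumradius $bb'/(2y)$ of the basis triangle is at least the distance from a center of type $2$ to the lattice, hence at least $1/b$. Applying the inequality of means to $b^2, b^2, \frac23 b'^2$ gives
\[
4y^2 \leq b^4 b'^2 \leq \tfrac{32}{243}(1+2y^2)^3 .
\]
This fails for $1/2 \leq y^2 \leq 1.1$, and $y^2 \geq 1/2$ because $b \geq 1$. So $a = 2\sqrt2 \, y>2.96$. With $E=6/5$, we get $\vol(U)>1.72$.
\end{proof}

\begin{lemma}\label{Lem:overlap}
The volume of $U \cap N_R(\Sigma_\OO)$ is at most $0.038\,\ell + 0.097$.
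\end{lemma}

\begin{proof}
Use cylindrical coordinates $(r,\theta,z)$ about an axis. A horoball at distance $h$ from the axis is given by $\cosh r \cosh z - \sinh r \cos\theta \leq e^{-h}$. Put $u = 2\sinh(z/2)$ and $v = 2\sin(\theta/2)$. On the cylinder of radius $r>h$, the horoball becomes the ellipse
\[
u^2 \cosh r + v^2 \sinh r \leq 2(e^{-h}-e^{-r}), \qquad \text{of area} \quad \alpha(h,r) = \frac{2\pi(e^{-h}-e^{-r})}{\sqrt{\sinh r \cosh r}} .
\]
We have $dz\,d\theta = \big((1+u^2/4)(1-v^2/4)\big)^{-1/2} du\,dv$. This density is at least $1+(v^2-u^2)/8$, and the $v$--axis of the ellipse is the longer one. So the $(\theta,z)$--area is at least $\alpha(h,r)$.

In the other direction, suppose $r \leq R$ and $e^{-h} \leq \sqrt{2/3}$. Then $v^2/4 \leq 1/5$ on the ellipse, and the mean of $v^2$ is a quarter of its maximum. By convexity, the mean density is at most $1+(\sqrt5/2-1)/4<1.03$. Writing $s = \sqrt2 \, e^{-h}$, the horoball thus meets the tube of radius $R$ in volume at most
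\[
\Phi(s) = 2.06\,\pi \int_0^R \big( s/\sqrt2 - e^{-r} \big)_+ \sqrt{\sinh r \cosh r} \; dr .
\]
On $[0,R]$ we have $\sinh r \cosh r \leq 1.162\,r$. The weight $e^{-h}-e^{-r}$ is concave and vanishes at $h$, so its centroid on $[h,R]$ is at most $(h+2R)/3$. By Jensen's inequality,
\[
\Phi(s) \leq 7 \sqrt{\frac{h+2R}{3}} \int_h^R (e^{-h}-e^{-r}) \, dr.
\]
In particular,
\begin{equation}\label{Eq:Phi}
\Phi(1)<0.0284, \qquad \Phi\big(\sqrt{6/5}\big)<0.0819, \qquad \Phi\big(\sqrt{4/3}\big)<0.1262 .
\end{equation}
Since $\Phi$ is convex and vanishes for $s \leq 1/2$, we also have $\Phi(s) \leq 0.0284\,(2s-1)_+$ for $s \leq 1$.

For each $\Lambda$--orbit of singular axes $L$, let $s_L$ be the parameter $s$ of the horoball above height $E^{-1/2}$. By \eqref{Eq:axis}, $s_L = \sqrt{E}/e(fB_\infty)$. This equals $\sqrt{E}$ if $L$ is special, and is at most $1$ otherwise. The volume we wish to bound is at most $\sum_L \Phi(s_L)$.

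To control the sum, choose $r_0$ with $e^{-r_0} = 1/(2\sqrt{2E})$. Take the cylinder of radius $r_0$ about one lift of each component of $\Sigma_\OO$, modulo its stabilizer. These tori have total $(\theta,z)$--area $\pi\ell/2$. The balls of the original packing meet them in disjoint regions, indexed by the $\Lambda$--orbits of axes. By the lower bound above, the region indexed by $L$ has area at least $\pi(2s_L-1)_+/(2E)$. Thus $\sum_L (2s_L-1)_+ \leq E\ell$, and
\[
\sum_L \Phi(s_L) \leq k\,\Phi(\sqrt{E}) + 0.0284 \big( E\ell - k(2\sqrt{E}-1) \big).
\]
Since $\ell>k$, the right side increases with $E$. Replace $E$ by $E_0$ and use \eqref{Eq:Phi}. The result is at most $0.038\,\ell+0.090$ if $k \leq 1$, and at most $0.035\,\ell + 0.097$ if $k=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:four}]
By Lemmas \ref{Lem:long}, \ref{Lem:U} and \ref{Lem:overlap},
\[
\vol(\OO) \geq 1.703 + 2.75\,(\pi/16 - 0.038) - 0.097 > 2.04 > 2V_3 ,
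\]
contrary to our assumption.
\end{proof}

\section{Volume minimizers and symmetry groups}\label{Sec:proofs}

We can now prove the remaining statements from the introduction.

\begin{proof}[Proof of Theorem \ref{Thm:drill}]
Let $R$ be the radius of the maximal tube about $K$. If $\cosh 2R \geq x_n$, then \eqref{Eq:sharp} holds by Lemma \ref{Lem:enough}. Otherwise, Proposition \ref{Prop:gap} applies. In cases (i) and (ii), Proposition \ref{Prop:turnover} gives (b).

In case (iii), there is a covering $\PP_n \to \OO$, of some degree $d$, that sends the knot to $K$. By \eqref{Eq:ratio} and Proposition \ref{Prop:v3},
\[
d \leq F(\cosh 2R) \, \vol(\PP_n)/V_3 .
\]
If $n=4$, then $F(\cosh 2R)<5.1$ and $\vol(\PP_4)<0.51$. If $n \geq 5$, then $\cosh 2R>1.84$ and $F(\cosh 2R)<2.47$. Either way, $d<5$.

Any other component of the preimage of $K$ would be non-singular, and would contribute at least $n$ further sheets. So there is none, and the figure--$8$ knot complement covers $\OO \setminus K$ with degree $d$. By Proposition \ref{Prop:v3}, $d \leq 2$.

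If $d=1$, then $\OO = \PP_n$. If $d=2$, the deck transformation is an isometry of the knot complement that acts on the cusp by a translation. The knot complement has three orientation-preserving isometric involutions, two of which reverse the knot. The third is the one defining $\QQ_n$, so $\OO = \QQ_n$. In both cases, the two sides of \eqref{Eq:sharp} are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Since $\vol(\PP_n)$ is strictly increasing, we may assume that some component $K$ is labeled exactly $n$. Apply Theorem \ref{Thm:drill} to $K$.

Suppose that no label is $2$ or $3$. Then either $\OO = \PP_n$, or \eqref{Eq:sharp} holds. In the latter case, Theorem \ref{Thm:cusped} gives $\vol(\OO \setminus K) \geq 2V_3$, so $\vol(\OO)>\vol(\PP_n)$. This proves (1).

In general, $\vol(\OO \setminus K) \geq V_3$. So \eqref{Eq:sharp} implies $\vol(\OO)>\vol(\PP_n)/2$, as does alternative (b). Only $\PP_n$ and $\QQ_n$ remain, which proves (2).
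\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:symmetry}]
We have $\vol(M) = |G| \, \vol(M/G)$. If $|G|$ is prime to $6$, all torsion orders of $M/G$ are at least $5$, so it is a link orbifold. Thus (1) and (2) follow from Theorems \ref{Thm:main} and \ref{Thm:cusped}. Under the hypotheses of (3), $M/G$ is compact and its singular locus has no vertices, so Theorem \ref{Thm:main}(2) applies.

Equality holds in (1) for the $n$--fold cyclic branched covers of the figure--$8$ knot, and in (2) for the $n$--fold cyclic covers of its complement, where $n$ is prime to $6$. Equality holds in (3) for the manifold cover of $\QQ_n$ with deck group $\ZZ_2 \times \ZZ_n$.
\end{proof}

\end{document}
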